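\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\length}{length}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Quadratic numerical semigroups and subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Stamate bounded the multiplicity of a numerical semigroup with
quadratic tangent cone, and showed that the Koszul complete intersection
semigroups are the iterated quadratic gluings of $\NN$. We give short proofs of
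both theorems, over any field, by counting the subset sums of the generators
modulo the multiplicity. Neither Delorme's structure theorem nor the behaviour
of tangent cones under gluing is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and a numerical semigroup $H$, that is, a submonoid of $\NN$
with finite complement. Write $G(H)=\{a_1<\dots<a_n\}$ for its set of minimal
generators and $e=e(H)=a_1$ for its multiplicity. The substitution
$x_i\mapsto t^{a_i}$ maps $S=K[x_1,\dots,x_n]$ onto the semigroup ring $K[H]$,
with kernel $I_H\subseteq(x_1,\dots,x_n)^2$. For
$\mm=(t^{a_1},\dots,t^{a_n})$, the tangent cone of $K[H]$ is
\[
R=\gr_\mm K[H]=\bigoplus_{d\geq0}\mm^d/\mm^{d+1}=S/I_H^*.
\]
Here $I_H^*$ is generated by the lowest degree forms $f^*$ of the nonzero
$f\in I_H$. The ring $R$ has dimension one and multiplicity $e$. Both $I_H$ and
$I_H^*$ have height $n-1$, so either is a \emph{complete intersection} (CI)
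when $n-1$ elements generate it. One calls $H$ \emph{quadratic} if quadrics
generate $I_H^*$, and \emph{Koszul} if $K$ has a linear free resolution
over $R$.

Herzog and Stamate proved two main theorems about these semigroups. The first
\cite[Theorem 1.1]{HS} gives $n\leq e\leq 2^{n-1}$ for quadratic $H$ and
describes the extremal cases. Its proof cuts $R$ by a general linear form and
draws on theorems of Abhyankar and Sally and on Castelnuovo--Mumford regularity.
The second \cite[Theorem 2.14]{HS} classifies the quadratic complete
intersections. Its proof takes a decomposition of $H$ from Delorme's theorem
\cite{De}, rearranges it by induction, and uses a further theorem
\cite[Theorem 2.3]{HS} to carry the quadratic and Koszul properties across each
gluing.

We deduce both theorems from one observation: in a quadratic semigroup every
element is a multiple of $a_1$ plus a subset sum of $a_2,\dots,a_n$. The
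$2^{n-1}$ subset sums therefore cover all residues modulo $e$, which gives the
upper bound in Section~\ref{sec:bounds}. For a complete intersection they cover
each residue once. In Section~\ref{sec:gluing} we see that the generators then
have $2$-adic valuations $n-1,\dots,1,0$, and that listing them in this order
displays the gluings.

Several of the ingredients come from earlier work. D'Anna, Micale and
Sammartano choose the degree lexicographically largest factorization, and bound
the multiplicity with it, in \cite[Lemma 2.6, Theorem 2.22]{DMS1}. Their results
also give another route to the gluings: a complete intersection tangent cone
forces a $\gamma$-rectangular Ap\'ery set \cite[Theorem 3.6]{DMS1}, and this
forces $H$ to be free, by an inductive triangularization of a matrix of
relations \cite[Lemma 1.12, Theorem 1.13]{DMS2}. We need neither step.
Lemma~\ref{lem:squares} repeats the argument of \cite[Lemma 1.6]{HS}, and the
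passage from generators of $I_H$ to generators of $I_H^*$ is as in
\cite[Lemma 1.5]{HS}. The roots of unity argument for subset sums modulo a power
of two can be found in the paper of Cambie, Gao, Kim and Liu
\cite[Theorem 1.4]{CGKL}. Everything we use from these sources is proved below.

Apart from basic properties of Hilbert series and free resolutions, the proofs
of the two theorems rely on three textbook facts about a graded ideal
$J\subseteq(x_1,\dots,x_n)^2$ and a term order $<$; see \cite{HH} and
\cite{CDR}. The monomials outside $\ini_<(J)$ form a $K$-basis of $S/J$. The
graded Betti numbers of $J$ are at most those of $\ini_<(J)$. Lastly, $S/J$ is
Koszul if quadrics generate $\ini_<(J)$, and only if quadrics generate $J$.

\section{The multiplicity of a quadratic semigroup}
\label{sec:bounds}

The aim of this section is the following result.

\begin{Theorem}[Herzog--Stamate]
\label{thm:bounds}
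If $H$ is quadratic and $n>1$, then
\begin{enumerate}
\item[(a)] $n\leq e\leq 2^{n-1}$;
\item[(b)] $e=n$ if and only if $I_H^*$ has a linear resolution;
\item[(c)] $e=2^{n-1}\iff I_H$ is CI $\iff I_H^*$ is CI.
\end{enumerate}
\end{Theorem}

Let $H$ be arbitrary for the moment. The \emph{weight} of
$x_1^{c_1}\cdots x_n^{c_n}$ is $\sum c_ia_i$. Let $\prec$ be the degree
lexicographic order with $x_1\succ\dots\succ x_n$. Among the finitely many
monomials of a given weight $h\in H$, call the $\prec$-largest one
\emph{normal}. A multiple of a monomial that is not normal is not normal either,
so these monomials span an ideal $M\subset S$.

Let $<$ be the degree reverse lexicographic order with $x_n>\dots>x_1$. On
monomials of equal degree it is the opposite of $\prec$.

\begin{Lemma}
\label{lem:initial}
$M=\ini_<(I_H^*)$.
\end{Lemma}

\begin{proof}
Let $u\in M$ be a monomial and $v$ the normal monomial of the same weight. Then
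$(u-v)^*$ is $u$ or $u-v$, and its $<$-leading monomial is $u$. Thus
$M\subseteq\ini_<(I_H^*)$. Now $\mm^d$ is spanned by the $t^h$ for which the
normal monomial of weight $h$ has degree at least $d$. Hence the monomials
outside $M$ form a basis of $R$. So do those outside $\ini_<(I_H^*)$, and
equality follows.
\end{proof}

\begin{Lemma}
\label{lem:count}
Let $N\subseteq M$ be an ideal generated by monomials in $x_2,\dots,x_n$, and
let $U$ be the set of monomials in $x_2,\dots,x_n$ outside $N$. Then the weights
of the elements of $U$ cover all residues modulo $e$. In particular $e\leq|U|$.
Equality holds if and only if $N=M$.
\end{Lemma}

\begin{proof}
The monomials outside $N$ are the $x_1^ku$ with $k\geq0$ and $u\in U$. They
include the normal monomials, so their weights exhaust $H$. This gives the first
claim. Now $e=|U|$ means that distinct elements of $U$ have incongruent weights
modulo $e$, that is, that the $x_1^ku$ have distinct weights. This happens
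exactly when all of them are normal.
\end{proof}

Put $Q=(x_2^2,\dots,x_n^2)$.

\begin{Lemma}
\label{lem:squares}
Suppose that for each $i\geq2$ some monomial other than $x_i^2$ has weight
$2a_i$. Then $Q\subseteq M$. The hypothesis holds if $H$ is quadratic.
\end{Lemma}

\begin{proof}
Let $v\neq x_i^2$ have weight $2a_i$. As $2a_i\notin G(H)$, either $\deg v>2$ or
$v=x_jx_k$ with $j<i<k$. In both cases $v\succ x_i^2$, so $x_i^2\in M$.

For $i\geq2$ we have $x_i^{a_1}=(x_i^{a_1}-x_1^{a_i})^*\in I_H^*$. If quadratic
forms $f^*$ with $f\in I_H$ generate $I_H^*$, then $x_i^2$ must occur in one of
them. Since this $f$ vanishes in $K[H]$, it contains a second monomial of
weight $2a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(a) The minimal generators are pairwise incongruent modulo $e$, so $n\leq e$. By
Lemma~\ref{lem:squares} we may take $N=Q$ in Lemma~\ref{lem:count}. This gives
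$e\leq2^{n-1}$, and also
\begin{equation}
\label{eq:max}
e=2^{n-1}\iff M=Q.
\end{equation}

(b) If $e=n$, the generators represent all residues modulo $e$. For $i,j\geq2$
we can then write $a_i+a_j=ka_1+a_l$ with $k\in\ZZ$, and $k\geq1$ because $a_l$
is a minimal generator. Thus $x_ix_j\prec x_1^kx_l$, and so
$(x_2,\dots,x_n)^2\subseteq M$. Lemmas~\ref{lem:initial} and~\ref{lem:count}
give $\ini_<(I_H^*)=(x_2,\dots,x_n)^2$. This ideal has a linear resolution,
hence so does $I_H^*$.

Conversely, suppose that the resolution is linear, and let $\beta_i$ be the
Betti numbers of $R$ over $S$. The polynomial $p(z)=(1-z)\Hilb_R(z)$ begins with
$1+(n-1)z$ and satisfies
\[
(1-z)^{n-1}p(z)=1+\sum_{i=1}^n(-1)^i\beta_iz^{i+1}.
\]
Comparing the terms of degree at least $n+1$ gives $p(z)=1+(n-1)z-\beta_nz^2$.
So $e=p(1)\leq n$, and $e=n$ by (a).

(c) Let $e=2^{n-1}$, so that $M=Q$, and let $v_i$ be the normal monomial of
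weight $2a_i$, for $i\geq2$. Replacing a factor $x_i^2$ by $v_i$ keeps the weight
of a monomial and raises it for $\prec$. After finitely many such steps we reach
a monomial outside $Q$, hence a normal one. So the normal monomials span $S$
modulo the $n-1$ binomials $x_i^2-v_i\in I_H$. As they are linearly independent
modulo $I_H$, these binomials generate $I_H$.

If $n-1$ polynomials generate $I_H\subseteq(x_1,\dots,x_n)^2$, their components
of degree two span $(I_H^*)_2$. Hence they generate $I_H^*$, which is then CI.

Finally, if $I_H^*$ is CI, it is generated by a regular sequence of $n-1$
quadrics. Then $\Hilb_R(z)=(1+z)^{n-1}/(1-z)$ and $e=2^{n-1}$.
\end{proof}

The rest of this section is not needed for Section~\ref{sec:gluing}. First, the
same count gives the finer bound of \cite[Theorem 1.9]{HS}. There $R$ is assumed
to be Cohen--Macaulay. That hypothesis was removed by Sammartano
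\cite[Theorem 3]{Sa}, who also works with initial ideals and allows equations of
any degree.

\begin{Corollary}
If $H$ is quadratic and $I_H^*$ is not CI, then $e\leq2^{n-1}-2^{n-3}$. In case
of equality, $I_H^*$ is minimally generated by $n$ quadrics that form a
Gr\"obner basis for $<$.
\end{Corollary}

\begin{proof}
Since $\dim_K(I_H^*)_2\geq n$ and $x_1^2$ is normal, $M$ contains, besides $Q$,
a monomial $x_ix_j$ with $i<j$. Suppose $i=1$. Normal monomials of large weight
are divisible by $x_1$, hence not by $x_j$. Their weights cover all residues, so
$e\leq2^{n-2}$, which is less than the stated bound. If $i\geq2$, apply
Lemmas~\ref{lem:initial} and~\ref{lem:count} with $N=Q+(x_ix_j)$, for which
$|U|=2^{n-1}-2^{n-3}$.
\end{proof}

\begin{Remark}
As shown in \cite{HS}, Theorem~\ref{thm:bounds} extends to a one-dimensional
Cohen--Macaulay local ring $(A,\mm)$ of the form $B/I$, where $(B,\nn)$ is
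regular of dimension $n$ with infinite residue field, $I\subseteq\nn^2$, and
quadrics generate $I^*$. There are no weights here, but classical arguments (for
which see \cite{RV} and \cite{Sally}) can replace the count. Write
$R=\gr_\mm A=S/I^*$ and $e=e(A)$.

The ideal $I^*$ contains an ideal $C$ generated by a regular sequence of $n-1$
quadrics. So $e\leq2^{n-1}$, with equality exactly when $I^*/C$ has finite
length. As $S/C$ is Cohen--Macaulay, this means $I^*=C$. The minimal numbers of
generators satisfy $\mu(I)\leq\mu(I^*)=\dim(I^*)_2\leq\mu(I)$, and (c) follows.

Next let $(x)$ be a reduction of $\mm$, so that $e=\length(\mm^d/x\mm^d)$ for
all $d$. Taking $d=1$ gives $e\geq n$, with equality only if $\mm^2=x\mm$. In
that case $x^*\colon R_d\to R_{d+1}$ is a surjection of $n$-dimensional spaces
for all $d\geq1$. So $x^*$ is regular on $R$ and $(R/x^*R)_2=0$, whence $I^*$
has a linear resolution. Our proof of the converse in (b) applies unchanged.
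\end{Remark}

\section{Complete intersections and quadratic gluings}
\label{sec:gluing}

Let $L$ be a numerical semigroup and let $\ell\in L\setminus G(L)$ be odd.
Following \cite{HS}, we call $\langle2L,\ell\rangle$ a \emph{quadratic gluing}
of $L$; here $2L=\{2h:h\in L\}$. Since $2\ell\in2L$, its partition into even and
odd elements is
\begin{equation}
\label{eq:parity}
\langle2L,\ell\rangle=2L\cup(\ell+2L).
\end{equation}
This yields the familiar formulas
\begin{equation}
\label{eq:gens}
G(\langle2L,\ell\rangle)=2G(L)\cup\{\ell\},\qquad
e(\langle2L,\ell\rangle)=2e(L).
\end{equation}
Indeed, $\ell$ is the least odd element, so it is a minimal generator. Let
$a\in G(L)$. By \eqref{eq:parity}, a splitting of $2a$ into two nonzero summands
would either split $a$ in $L$ or give $a\in\ell+L$. The latter also splits $a$,
because $\ell$ is a sum of two nonzero elements of $L$. For the same reason
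$\ell\geq2e(L)$.

\begin{Theorem}[Herzog--Stamate]
\label{thm:ci}
If $I_H$ is CI, then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] there is a chain $\NN=H_0,H_1,\dots,H_r=H$ in which each
$H_i=\langle2H_{i-1},\ell_i\rangle$ is a quadratic gluing;
\item[(b)] $H$ is Koszul;
\item[(c)] $H$ is quadratic.
\end{enumerate}
In {\rm(a)} one has $r=n-1$, and $H$ determines all the $H_i$ and $\ell_i$.
\end{Theorem}

\begin{proof}
By \eqref{eq:gens}, a chain as in (a) has length $r=n-1$. It is unique by
\eqref{eq:parity}: $\ell_i$ is the least odd element of $H_i$, and $H_{i-1}$
consists of the halves of its even elements. For $H=\NN$ all three conditions
hold, so let $n>1$.

(a)$\Rightarrow$(b). In a quadratic gluing, $2\ell\in2L$ is a sum of generators
other than $\ell$. Hence \eqref{eq:gens} and induction show that $e=2^{n-1}$ and
that, for $i\geq2$, the element $2a_i$ is a sum of generators other than $a_i$.
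Lemma~\ref{lem:squares} gives $Q\subseteq M$, and Lemmas~\ref{lem:initial}
and~\ref{lem:count} give $\ini_<(I_H^*)=Q$. So $H$ is Koszul.

(b)$\Rightarrow$(c) holds for every standard graded algebra.

(c)$\Rightarrow$(a). Put $r=n-1$. By Theorem~\ref{thm:bounds}(c) and
\eqref{eq:max} we have $e=2^r$ and $M=Q$. By Lemma~\ref{lem:count}, the $2^r$
subset sums of $a_2,\dots,a_n$ represent each residue modulo $2^r$ once. If
$1\leq s\leq r$ and $\zeta\in\mathbb{C}$ is a root of unity of order $2^s$, then
\[
\prod_{i=2}^n(1+\zeta^{a_i})=\sum_{j=0}^{2^r-1}\zeta^j=0.
\]
So $\zeta^{a_i}=-1$ for some $i\geq2$, and this $a_i$ has $2$-adic valuation
$s-1$. The $r$ values of $s$ account for all of $a_2,\dots,a_n$. We may
therefore list the generators as
\[
b_0=a_1=2^r,\qquad b_i=2^{r-i}\ell_i\quad(1\leq i\leq r),\qquad
\ell_i\text{ odd}.
\]
Let $H_i$ be generated by the integers $b_0/2^{r-i},\dots,b_i/2^{r-i}$. Then
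$H_0=\NN$, $H_r=H$ and $H_i=\langle2H_{i-1},\ell_i\rangle$.

It remains to check that $\ell_i\in H_{i-1}\setminus G(H_{i-1})$. The normal
monomial of weight $2b_i$ lies outside $Q$, so
\[
2b_i=kb_0+\sum_{j\in F}b_j\qquad\text{with }k\geq0,\ F\subseteq\{1,\dots,r\}.
\]
The left side has valuation $r-i+1$. If $F\neq\emptyset$, the right side has
valuation $r-\max F$, so $\max F=i-1$. In any case $2b_i$ is a sum of terms
taken from $b_0,\dots,b_{i-1}$, and there are at least two terms because
$2b_i\notin G(H)$. Division by $2^{r-i+1}$ expresses $\ell_i$ as a sum of at
least two nonzero elements of $H_{i-1}$.
\end{proof}

The proof of (a)$\Rightarrow$(b) did not use the hypothesis on $I_H$. Together
with Theorem~\ref{thm:bounds}(c), it shows that every iterated quadratic gluing
of $\NN$ is a complete intersection whose tangent cone is defined by a quadratic
Gr\"obner basis.

\begin{Example}
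Take $H=\langle8,9,10,12\rangle$. By decreasing $2$-adic valuation the
generators are $8,12,10,9$, and the relations in the proof read
$2\cdot12=3\cdot8$, $2\cdot10=8+12$ and $2\cdot9=8+10$. The chain is $\NN$,
$\langle2,3\rangle$, $\langle4,6,5\rangle$, $\langle8,12,10,9\rangle$.
\end{Example}

\end{document}
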